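\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\CAT}{\mathsf{CAT}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{d}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}

\begin{document}

\title{On convex hulls in relatively hyperbolic $\CAT(0)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a uniformly bounded error, the convex hull of an arbitrary subset of a $\CAT(0)$ space on which a relatively hyperbolic group acts geometrically. For spaces with isolated flats, this gives an optimal coarse Carath\'eodory theorem and shows that every undistorted subgroup has a cocompact convex core.
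\end{abstract}

\maketitle

\section{Introduction}

The \emph{join} $J(Q)$ of a subset $Q$ of a $\CAT(0)$ space is the union of all geodesic segments with endpoints in $Q$. The closed convex hull $\conv(Q)$ is the closure of the increasing union of the iterates $J^k(Q)$. In $\Rb^m$, Carath\'eodory's theorem implies that this union stabilizes after $\lceil\log_2(m+1)\rceil$ steps. In a Hadamard manifold of pinched negative curvature, work of Anderson~\cite{Anderson} and Bowditch~\cite{Bowditch} shows that one step suffices up to a bounded error. This is why quasiconvex groups of isometries of such manifolds have cocompact convex cores.

Our motivating examples are the $\CAT(0)$ spaces with isolated flats of Hruska--Kleiner~\cite{HK}, which mix these two geometries. They include the universal covers of Leeb's non-positively curved $3$-manifolds without Seifert pieces~\cite{Leeb}. Hruska--Kleiner proved that an undistorted subgroup of a group acting geometrically on such a space has quasiconvex orbits. So each join enlarges an orbit by a bounded amount, but a priori these amounts could add up without bound. To our knowledge, it has remained open whether such a subgroup has a cocompact convex core, and even whether it is a $\CAT(0)$ group.

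We answer both questions. Below, $\Nc_D$ denotes the closed $D$-neighborhood.

\begin{theorem}[see Section~\ref{s:flats}]\label{thm:flats}
Suppose $\Gamma$ acts geometrically on a $\CAT(0)$ space $X$ with isolated flats. Let $m$ be the largest rank of a peripheral subgroup (with $m=1$ if there are none) and let $k=\lceil\log_2(m+1)\rceil$.
\begin{enumerate}
\item There exists $D>0$ such that
\[
\conv(Q)\subset\Nc_D\big(J^k(Q)\big)\quad\text{for every nonempty }Q\subset X.
\]
If $m\geq2$, then $k$ cannot be replaced by $k-1$.
\item A finitely generated subgroup $H<\Gamma$ is undistorted if and only if it acts cocompactly on a nonempty closed convex subset of $X$. In this case $H$ and the double $\Gamma*_H\Gamma$ are $\CAT(0)$ groups.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:flats} comes from a formula for convex hulls which allows arbitrary peripheral subgroups. To state it, suppose $\Gamma$ is hyperbolic relative to a finite collection $\Pc$ of subgroups and acts geometrically on a $\CAT(0)$ space $X$. Fix $o\in X$ and let
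\[
\Fc:=\{gPo: g\in\Gamma,\ P\in\Pc\}
\]
be the family of \emph{peripheral sets}. For $F\in\Fc$ and $Q\subset X$, let $\pi_F(Q)$ be the set of points of $F$ which are closest to some point of $Q$.

\begin{theorem}[see Section~\ref{s:main}]\label{thm:main}
With the notation above, there exist $L,D>0$ such that: for every nonempty $Q\subset X$, the Hausdorff distance between $\conv(Q)$ and
\begin{equation}\label{eqn:formula}
J(Q)\ \cup\bigcup_{\substack{F\in\Fc\\ \diam\pi_F(Q)>L}}\conv\big(\pi_F(Q)\big)
\end{equation}
is at most $D$.
\end{theorem}

Thus, after the first join, a convex hull can only grow substantially along the peripheral sets, and it does so in each of them independently. This reduces the existence of convex cores to the peripheral subgroups. We say that $H<\Gamma$ is \emph{convex cocompact} if it preserves a nonempty closed convex subset of $X$ and acts cocompactly on it.

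\begin{theorem}[see Section~\ref{s:cores}]\label{thm:cores}
With the notation above, a subgroup $H<\Gamma$ is convex cocompact if and only if
\begin{enumerate}
\item\label{item:qc} $H$ is relatively quasiconvex, and
\item\label{item:parabolic} $H\cap gPg^{-1}$ is convex cocompact for every $g\in\Gamma$ and $P\in\Pc$.
\end{enumerate}
\end{theorem}

\begin{remark}
The subgroups in Theorems~\ref{thm:flats} and~\ref{thm:cores} need not be Morse or full. They may meet a peripheral subgroup in an infinite subgroup of infinite index, as happens for surface subgroups with accidental parabolics. Closest point projection to an orbit is then far from contracting.
\end{remark}

\subsection{The assumptions of Theorems~\ref{thm:main} and~\ref{thm:cores}}

Some bound on the local geometry is necessary. Ancona~\cite{Ancona} and Borb\'ely~\cite{Borbely} constructed Hadamard manifolds of curvature at most $-1$ in which small neighborhoods of a point at infinity have the whole manifold as their convex hull. In non-proper $\CAT(0)$ spaces, even a finite set can have a noncompact closed convex hull, see~\cite{Lytchak} and the work of Goodwin cited there. We assume no smoothness, lower curvature bound, or geodesic completeness. Instead we use a packing bound, which follows from cocompactness.

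Condition~\eqref{item:parabolic} in Theorem~\ref{thm:cores} is automatic for virtually abelian peripheral subgroups, but not in general.

\begin{example}
The group $\Gamma=(F_2\times\Zb)*\Zb$ is hyperbolic relative to $F_2\times\Zb$. Its standard $\CAT(0)$ complex contains a convex copy of $T\times\Rb$, where $T$ is the Cayley tree of $F_2=\langle a,b\rangle$. The subgroup $H=\langle(a,1),(b,0)\rangle$ is undistorted and relatively quasiconvex. However, the midpoint $(a^n,n/2)$ of the orbit points $(1,0)$ and $(a^nb^n,n)$ is at distance at least $n/4$ from the orbit. So $H$ is not convex cocompact.
\end{example}

\subsection{The Gate Lemma}

The main tool in the proof of Theorem~\ref{thm:main} does not involve relative hyperbolicity.

\begin{definition}\label{def:gate}
Let $x\in X$, $W\subset X$, and $\delta\geq0$. A point $w\in X$ is a \emph{$\delta$-gate between $x$ and $W$} if for all $y\in X$ and $z\in W$, the path $[x,y]\cup[y,z]$ passes within distance $\delta$ of $w$.
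\end{definition}

We say that $X$ has \emph{packing constant} $N$ if every $1$-separated subset of a ball of radius $6$ has at most $N$ points.

\begin{theorem}[Gate Lemma, see Section~\ref{s:gates}]\label{thm:gate}
Let $X$ be a proper $\CAT(0)$ space with packing constant $N$. For any $\delta\geq0$ and $A>0$ there exists $h=h(\delta,A,N)>\delta$ such that: if $W\subset X$, $W_0\subset W$ is finite, $x\in\conv(W_0)$, and there is a $\delta$-gate $w$ between $x$ and $W$ with $\dist(x,w)\geq h$, then some $y\in\conv(W_0)$ satisfies
\[
\dist(y,W)\geq\dist(x,W)+A.
\]
\end{theorem}

To prove Theorem~\ref{thm:main}, we take $W$ to be the set~\eqref{eqn:formula} and maximize the distance to $W$ over $\conv(W_0)$. By the Gate Lemma, a maximum point has no distant gate. If the maximum is large, this places the point near a peripheral set, where the distance to $W$ is within a bounded error of a convex function. A maximum principle then moves the point away from the peripheral set at a bounded cost. The new point has a distant gate, and the Gate Lemma recovers more than was lost.

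\subsection{Historical remarks}

Anderson~\cite{Anderson} built convex sets in pinched negative curvature by repeatedly cutting large spheres with perturbed distance functions. Our use of convex functions to cut caps off a hull descends from his construction. His argument relies on the uniform strict convexity of spheres, which fails in the presence of flats.

For $\CAT(0)$ cube complexes, cocompact convex cores were constructed by Haglund~\cite{Haglund} for quasiconvex subgroups of hyperbolic groups, and by Sageev--Wise~\cite{SW} for full relatively quasiconvex subgroups. Related cubical results for virtually abelian peripheral subgroups appear in~\cite{SW,HW}. These are the closest precedents for Theorem~\ref{thm:cores} that we know. They depend on hyperplanes, which provide a supply of convex half-spaces that is not available here. The shape of~\eqref{eqn:formula} resembles Sisto's distance formula~\cite{Sisto} and the coarse hulls studied by Russell--Spriano--Tran~\cite{RST}, but Theorem~\ref{thm:main} concerns the actual convex hull.

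The proof of the Gate Lemma uses two standard analytic devices. One is patching functions by taking maxima, as in Richberg~\cite{Richberg}. The other is Moreau--Yosida regularization, which was studied in $\CAT(0)$ spaces by Jost~\cite{Jost}.

\subsection{Structure of the paper}

Section~\ref{s:prelim} collects background on convexity and relative hyperbolicity. In Section~\ref{s:peak} we construct convex functions which peak in a prescribed direction, and in Section~\ref{s:gates} we use them to prove the Gate Lemma. Theorems~\ref{thm:main} and~\ref{thm:cores} are proved in Sections~\ref{s:main} and~\ref{s:cores}. Finally, Section~\ref{s:flats} treats isolated flats.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and conventions}

Throughout, $X$ is a proper $\CAT(0)$ space and $[x,y]$ is the geodesic segment from $x$ to $y$. We write $\Bc_r(x)$ for the closed ball and $\Nc_r(S)=\{x:\dist(x,S)\leq r\}$. An action is \emph{geometric} if it is isometric, proper, and cocompact. A space with a geometric action has a packing constant, since every ball of radius $6$ can be translated into a fixed compact set.

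The hull of a finite set is compact. The hull of any set is the closure of the union of the hulls of its finite subsets.

\subsection{Convexity}

The metric of a $\CAT(0)$ space is convex~\cite[Chapter II.2]{BH}. We use the following consequences freely. If $Y$ is closed and convex, then $\dist(\cdot,Y)$ is a convex function and $\Nc_r(Y)$ is a convex set. For any $S\subset X$,
\begin{equation}\label{eqn:nbhd}
J(\Nc_r(S))\subset\Nc_r(J(S))\quad\text{and}\quad\conv(\Nc_r(S))\subset\Nc_r(\conv(S)).
\end{equation}

Given $\lambda\in\Rb$, a continuous function $\phi\colon X\to\Rb$ is \emph{$\lambda$-convex} if
\[
\phi(c)\leq\frac{\phi(x)+\phi(y)}2-\frac\lambda4\dist(x,y)^2
\]
whenever $c$ is the midpoint of $[x,y]$. Equivalently, $t\mapsto\phi(\ell(t))-\lambda t^2$ is convex for every unit speed geodesic $\ell$. This is a local condition, and it is preserved by finite maxima. The $\CAT(0)$ inequality says that $\dist(p,\cdot)^2$ is $1$-convex for every $p$. We also need its two-variable form.

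\begin{lemma}[{\cite[Corollary 2.1.3]{KS}}]\label{lem:KS}
If $y$ is the midpoint of $[y_1,y_2]$ and $p$ is the midpoint of $[p_1,p_2]$, then
\[
\dist(y,p)^2\leq\frac{\dist(y_1,p_1)^2+\dist(y_2,p_2)^2}2-\frac14\big(\dist(y_1,y_2)-\dist(p_1,p_2)\big)^2.
\]
\end{lemma}

The next lemma is the only way in which we use the minimality of a convex hull.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $W_0\subset X$ be finite, let $U$ be an open set disjoint from $W_0$, and let $\phi\colon X\to\Rb$ be continuous and convex. If $x\in\conv(W_0)\cap U$, then there exists $y\in\conv(W_0)\cap\partial U$ with $\phi(y)\geq\phi(x)$.
\end{lemma}

\begin{proof}
Suppose not, and let $C=\conv(W_0)$. By compactness there is $c<\phi(x)$ with $\phi\leq c$ on $C\cap\partial U$. Consider the open set $V=\{y\in U:\phi(y)>c\}$. Then $C\smallsetminus V$ is closed, contains $W_0$, and does not contain $x$. So it suffices to show that $C\smallsetminus V$ is convex.

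A geodesic with endpoints in $C\smallsetminus V$ lies in $C$. If it meets $V$, take a maximal open subsegment contained in $V$. Each endpoint of this subsegment lies in $C\cap\partial U$ or in $U\smallsetminus V$, so $\phi\leq c$ there. By convexity $\phi\leq c$ on the whole subsegment, which contradicts the definition of $V$.
\end{proof}

\subsection{Relative hyperbolicity}\label{s:relhyp}

Let $\Gamma$, $\Pc$, $X$, $o$, and $\Fc$ be as in Theorem~\ref{thm:main}. By Dru\c tu--Sapir~\cite{DS}, $X$ is asymptotically tree-graded with respect to $\Fc$. Sisto established the following properties of closest point projections in such spaces.

\begin{lemma}[{\cite{Sisto}}]\label{lem:proj}
There exists $\sigma>0$ such that for every $F\in\Fc$:
\begin{enumerate}
\item\label{item:pass} If $x'\in\pi_F(x)$, $y'\in\pi_F(y)$, and $\dist(x',y')>\sigma$, then $[x,y]$ meets both $\Bc_\sigma(x')$ and $\Bc_\sigma(y')$.
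\item\label{item:small} If $F'\in\Fc$ and $F'\neq F$, then $\diam\pi_F(F')\leq\sigma$.
\end{enumerate}
\end{lemma}

Part~\eqref{item:pass} implies that
\begin{equation}\label{eqn:lip}
\dist(x',y')\leq\dist(x,y)+2\sigma\quad\text{for all }x'\in\pi_F(x)\text{ and }y'\in\pi_F(y).
\end{equation}

Fix a finite generating set $S$ of $\Gamma$, with word metric $\dist_S$. A \emph{relative geodesic} is a geodesic in the Cayley graph of $\Gamma$ with respect to $S\cup\bigcup_{P\in\Pc}P$. A subgroup $H$ is \emph{relatively quasiconvex} if the vertices of all relative geodesics with endpoints in $H$ lie within a uniform $\dist_S$-distance of $H$, see~\cite{Osin,Hruska}. We need two facts.
\begin{itemize}
\item[(a)] In a triangle of relative geodesics, each vertex of one side is within a uniform $\dist_S$-distance of a vertex of one of the other sides~\cite[Theorem 3.26]{Osin}.
\item[(b)] Each vertex of a relative geodesic is within bounded $\dist_S$-distance of any $\dist_S$-quasi-geodesic with the same endpoints, where the bound depends only on the quasi-geodesic constants~\cite[Lemma 8.8]{Hruska}.
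\end{itemize}

For each $x\in X$, choose $g_x\in\Gamma$ so that $\dist(g_xo,x)$ is uniformly bounded. For each unordered pair $x,y\in X$, choose a relative geodesic joining $g_x$ and $g_y$. We call the images of its vertices under $g\mapsto go$ the \emph{pivots} of the pair, and denote the set of pivots by $\Pi(x,y)$.

\begin{lemma}\label{lem:pivots}
There exists $\delta>0$ such that for all $x,y,z\in X$:
\begin{enumerate}
\item\label{item:near} $\Pi(x,y)\subset\Nc_\delta([x,y])$.
\item\label{item:thin} $\Pi(x,z)\subset\Nc_\delta\big(\Pi(x,y)\cup\Pi(y,z)\big)$.
\item\label{item:list} $\Pi(x,y)$ can be listed as $p_0,\dots,p_n$ so that $\dist(p_0,x)\leq\delta$, $\dist(p_n,y)\leq\delta$, and for each $i<n$ either $\dist(p_i,p_{i+1})\leq\delta$ or $p_i,p_{i+1}$ lie in a common peripheral set.
\end{enumerate}
Moreover, $H<\Gamma$ is relatively quasiconvex if and only if there exists $\kappa$ such that $\Pi(a,b)\subset\Nc_\kappa(Ho)$ for all $a,b\in Ho$.
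\end{lemma}

\begin{proof}
The orbit map is a quasi-isometry, so $[x,y]$ is within uniform Hausdorff distance of the image of a uniform $\dist_S$-quasi-geodesic from $g_x$ to $g_y$. Thus~\eqref{item:near} follows from (b). Part~\eqref{item:thin} is (a), and~\eqref{item:list} is the definition of the relative Cayley graph. By (a) and (b), two relative geodesics with $\dist_S$-close endpoints have $\dist_S$-close vertex sets. This gives the ``moreover'' part.
\end{proof}

\section{Peak functions}\label{s:peak}

In this section $X$ is any proper $\CAT(0)$ space with packing constant $N$. Set
\[
\epsilon:=\frac1{48N}.
\]
Fix $w,x\in X$ and $\rho$ with $R:=\dist(w,x)\geq\rho\geq1$. For $y\in X$ and $t\in[0,R]$, let $y(t)$ be the point of $[w,y]$ at distance $\frac tR\dist(w,y)$ from $w$. Then
\[
U(w,x,\rho):=\{y\in X:\dist(y(\rho),x(\rho))<1\}
\]
is an open set containing $x$. It consists of points which are seen from $w$ in roughly the same direction, and at roughly the same distance, as $x$.

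The convex function $\dist(w,\cdot)^2/R$ takes the value $R$ at $x$. We show that it can be lowered by a multiple of $\log R$ outside $U(w,x,\rho)$ without lowering it at $x$ or losing convexity.

\begin{theorem}\label{thm:peak}
There exists a continuous convex function $G\colon X\to\Rb$ such that $G(x)\geq R$ and
\[
G(y)\leq\frac{\dist(w,y)^2}R-\frac\epsilon\rho\Big(\log_2\frac R\rho-22\Big)\quad\text{for all }y\notin U(w,x,\rho).
\]
\end{theorem}

We need two lemmas. The first is where the packing constant is used.

\begin{lemma}\label{lem:approx}
If $u\colon X\to\Rb$ is $1$-Lipschitz, then there exists a $(-8N)$-convex function $\beta\colon X\to\Rb$ with $|\beta-u|\leq5$.
\end{lemma}

\begin{proof}
Let $\theta(t)=-\max(0,2-t)^2$. Then $\theta$ is non-decreasing and $\theta(t)+t^2$ is convex. Since $\dist(z,\cdot)$ is convex and $1$-Lipschitz, it follows that $\theta(\dist(z,\cdot))$ is $(-1)$-convex for every $z\in X$. This function is non-positive, is at most $-1$ on $\Bc_1(z)$, and vanishes at points at distance at least $2$ from $z$.

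Let $Z\subset X$ be a maximal $1$-separated set. For $z\in Z$, define
\[
g_z(p):=u(z)+8\sum_{\substack{z'\in Z\\ 3\leq\dist(z,z')\leq6}}\theta(\dist(z',p)).
\]
The sum has at most $N$ terms, so $g_z$ is $(-8N)$-convex. Moreover $g_z\leq u(z)$, with equality on $\Bc_1(z)$. Every point is within distance $1$ of $Z$, and so
\begin{equation}\label{eqn:annulus}
4\leq\dist(z,p)\leq5\implies g_z(p)\leq u(z)-8\leq u(p)-3.
\end{equation}
Now let
\[
\beta(p):=\max\{g_z(p):z\in Z,\ \dist(z,p)\leq5\}.
\]
Then $u(p)-1\leq\beta(p)\leq u(p)+5$. By~\eqref{eqn:annulus}, the maximum is only attained by points $z$ with $\dist(z,p)<4$. Hence on any ball $\Bc_{1/2}(p_0)$, the function $\beta$ is the maximum of the fixed finite family $\{g_z:\dist(z,p_0)\leq9/2\}$. Thus $\beta$ is continuous and $(-8N)$-convex.
\end{proof}

\begin{lemma}\label{lem:infconv}
Let $\lambda,s>0$. If $\phi$ is $\lambda$-convex and bounded below, then
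\[
\phi^s(y):=\inf_{p\in X}\Big(\phi(p)+\frac{\dist(p,y)^2}s\Big)
\]
is $(s+1/\lambda)^{-1}$-convex and bounded below.
\end{lemma}

\begin{proof}
Clearly $\phi^s\geq\inf\phi$. For $y$ in a bounded set, the infimum can be restricted to $p$ in a fixed bounded set, so $\phi^s$ is locally Lipschitz. Let $y$ be the midpoint of $[y_1,y_2]$. Given $p_1,p_2\in X$, test $\phi^s(y)$ on their midpoint. With $a=\dist(y_1,y_2)$ and $b=\dist(p_1,p_2)$, Lemma~\ref{lem:KS} gives
\[
\phi^s(y)\leq\frac12\sum_{i=1}^2\Big(\phi(p_i)+\frac{\dist(p_i,y_i)^2}s\Big)-\frac14\Big(\lambda b^2+\frac{(a-b)^2}s\Big).
\]
By the Cauchy--Schwarz inequality, $\lambda b^2+(a-b)^2/s\geq a^2/(s+1/\lambda)$. Now take the infimum over $p_1$ and $p_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peak}]
We make one perturbation at each dyadic scale between $\rho$ and $R$. Let $n=\lfloor\log_2(R/\rho)\rfloor$, and for $0\leq j\leq n$ let
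\[
r_j:=2^{j-n}R\quad\text{and}\quad x_j:=x(r_j).
\]
Then $r_0\geq\rho$, $r_n=R$, and $\sum_j1/r_j\leq2/\rho$. Let $\beta_j$ be the function given by Lemma~\ref{lem:approx} for $u_j=-\min(\dist(\cdot,x_j),r_j)$. Each $\beta_j$ is bounded. Using the notation of Lemma~\ref{lem:infconv}, define
\[
G_0:=\frac{\dist(w,\cdot)^2}{r_0}+\frac{\epsilon\beta_0}{r_0}\quad\text{and}\quad G_{j+1}:=(G_j)^{r_j}+\frac{\epsilon\beta_{j+1}}{r_{j+1}}.
\]

Since $8N\epsilon=1/6$, the function $G_0$ is $\frac1{2r_0}$-convex. If $G_j$ is $\frac1{2r_j}$-convex, then by Lemma~\ref{lem:infconv} the function $G_{j+1}$ is $\lambda$-convex with
\[
\lambda=\frac1{3r_j}-\frac1{6r_{j+1}}=\frac1{2r_{j+1}}.
\]
All of these functions are bounded below. By induction, $G_n$ is continuous and convex.

Unwinding the definition,
\begin{equation}\label{eqn:unwind}
G_n(y)=\inf\Big(E(p)+\epsilon\sum_{j=0}^n\frac{\beta_j(p_j)}{r_j}\Big),
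\end{equation}
where the infimum is over tuples $p=(p_0,\dots,p_n)$ with $p_n=y$, and
\[
E(p):=\frac{\dist(w,p_0)^2}{r_0}+\sum_{j=0}^{n-1}\frac{\dist(p_j,p_{j+1})^2}{r_j}.
\]
The denominators in $E$ sum to $R$. So the Cauchy--Schwarz inequality gives $E(p)\geq\dist(w,y)^2/R$, with equality when $p_j=y(r_j)$ for all $j$.

\medskip
\noindent\textbf{Claim 1:} If $y\notin U(w,x,\rho)$, then $G_n(y)\leq\dist(w,y)^2/R-\frac\epsilon\rho(n+1-10)$.

\medskip
\noindent\emph{Proof of Claim 1:} The function $t\mapsto\dist(y(t),x(t))$ is convex, vanishes at $0$, and is at least $1$ at $\rho$. Hence $\dist(y(r_j),x_j)\geq r_j/\rho$. Since $\rho\geq1$, this gives $\beta_j(y(r_j))\leq-r_j/\rho+5$. Now take $p_j=y(r_j)$ in~\eqref{eqn:unwind}. \hfill$\blacktriangleleft$

\medskip
\noindent\textbf{Claim 2:} $G_n(x)\geq R-12\epsilon/\rho$.

\medskip
\noindent\emph{Proof of Claim 2:} Fix a tuple $p$ with $p_n=x$. Let
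\[
\ell_j=\dist(p_j,x_j),\qquad a_0=\ell_0,\qquad a_j=|\ell_j-\ell_{j-1}|\quad\text{for }j\geq1.
\]
Let $c_j$ be the midpoint of $[p_j,x_j]$. Since $c_n=x$, we have $E(c)\geq R$. We also have $E(x_0,\dots,x_n)=R$. Applying Lemma~\ref{lem:KS} to each term of $E$, and using $r_{j-1}\leq r_j$, we get
\[
R\leq E(c)\leq\frac{E(p)+R}2-\frac14\sum_{j=0}^n\frac{a_j^2}{r_j}.
\]
Thus $E(p)\geq R+\frac12\sum_ja_j^2/r_j$. On the other hand, $\beta_j(p_j)\geq-\ell_j-5$ and
\[
\sum_{j=0}^n\frac{\ell_j}{r_j}\leq\sum_{j=0}^n\sum_{i=0}^j\frac{a_i}{r_j}\leq2\sum_{i=0}^n\frac{a_i}{r_i}.
\]
So the expression in~\eqref{eqn:unwind} is at least
\[
R+\sum_{j=0}^n\frac{\frac12a_j^2-2\epsilon a_j-5\epsilon}{r_j}\geq R-(2\epsilon^2+5\epsilon)\frac2\rho\geq R-\frac{12\epsilon}\rho.
\]
This proves the claim. \hfill$\blacktriangleleft$

\medskip
Since $n+1\geq\log_2(R/\rho)$, the function $G:=G_n+12\epsilon/\rho$ has the required properties.
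\end{proof}

\section{Gates}\label{s:gates}

\subsection{Proof of the Gate Lemma}

Let $\rho=\delta+2$ and $A'=A+2\delta$. Choose $h>\max(\rho,4\delta,A')$ so large that
\[
\frac\epsilon\rho\Big(\log_2\frac h\rho-22\Big)\geq3A'.
\]
Let $W$, $W_0$, $x$, and $w$ be as in Theorem~\ref{thm:gate}. Set $R=\dist(w,x)\geq h$ and $U=U(w,x,\rho)$.

Suppose $y\in\overline U$. Then $\dist(y(\rho),x(\rho))\leq1$, so $\dist(w,y(\rho))\geq\rho-1$ and hence $\dist(w,y)\geq R/2$. Going from $x$ to $y$ through $x(\rho)$ and $y(\rho)$, we find
\[
\dist(x,y)\leq(R-\rho)+1+\big(\dist(w,y)-\rho+1\big)<R+\dist(w,y)-2\delta.
\]
Hence $[x,y]$ does not meet $\Bc_\delta(w)$. Since $w$ is a gate, $[y,z]$ meets $\Bc_\delta(w)$ for every $z\in W$. Therefore
\begin{equation}\label{eqn:through}
\dist(y,W)\geq\dist(y,w)+\dist(w,W)-2\delta\quad\text{for all }y\in\overline U.
\end{equation}
The right hand side is at least $R/2-2\delta>0$, so $U$ is disjoint from $W_0$.

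Let $G$ be the function in Theorem~\ref{thm:peak}. By Lemma~\ref{lem:max}, there exists $y\in\conv(W_0)\cap\partial U$ with $G(y)\geq G(x)\geq R$. Since $y\notin U$,
\[
\dist(w,y)^2\geq R^2+3RA'\geq(R+A')^2.
\]
Then~\eqref{eqn:through} gives
\[
\dist(y,W)\geq R+\dist(w,W)+A\geq\dist(x,W)+A.
\]
This completes the proof of Theorem~\ref{thm:gate}. \qed

\subsection{Gates on peripheral sets}

From now on $\Gamma$, $\Pc$, $X$, $o$, and $\Fc$ are as in Theorem~\ref{thm:main}. We fix the constants $\sigma$ and $\delta$ from Lemmas~\ref{lem:proj} and~\ref{lem:pivots}, and a packing constant $N$ for $X$.

\begin{lemma}\label{lem:periphgate}
Let $F\in\Fc$, $x\in X$, and $x'\in\pi_F(x)$. Suppose that every $z\in W$ either lies in $F$ or has a projection $z'\in\pi_F(z)$ with $\dist(z',x')>2\sigma$. Then $x'$ is a $2\sigma$-gate between $x$ and $W$.
\end{lemma}

\begin{proof}
Fix $y\in X$, $z\in W$, and $y'\in\pi_F(y)$. If $\dist(x',y')>\sigma$, then $[x,y]$ meets $\Bc_\sigma(x')$ by Lemma~\ref{lem:proj}. So assume $\dist(x',y')\leq\sigma$. It suffices to show that $[y,z]$ meets $\Bc_\sigma(y')$. This is clear if $z\in\Bc_\sigma(y')$. Otherwise, in both cases of the hypothesis, $z$ has a projection at distance greater than $\sigma$ from $y'$, and Lemma~\ref{lem:proj} applies again.
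\end{proof}

\begin{lemma}\label{lem:periphhull}
There exists $D_0>0$ such that $\conv(F)\subset\Nc_{D_0}(F)$ for all $F\in\Fc$.
\end{lemma}

\begin{proof}
Let $W_0\subset F$ be finite and let $x$ maximize $\dist(\cdot,F)$ on $\conv(W_0)$. By Lemma~\ref{lem:periphgate}, any $x'\in\pi_F(x)$ is a $2\sigma$-gate between $x$ and $F$. By maximality and the Gate Lemma, $\dist(x,x')<h(2\sigma,1,N)=:D_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:main}

Let $L=2\sigma$ and fix a nonempty set $Q\subset X$. Define
\begin{gather*}
\Fc(Q):=\{F\in\Fc:\diam\pi_F(Q)>2\sigma\},\qquad Y_F:=\conv(\pi_F(Q))\quad\text{for }F\in\Fc,\\
W:=J(Q)\cup\bigcup_{F\in\Fc(Q)}Y_F.
\end{gather*}
So $W$ is the set~\eqref{eqn:formula}. None of the constants in this section depend on $Q$.

If $F\in\Fc(Q)$, then each point of $\pi_F(Q)$ is at distance greater than $\sigma$ from another point of $\pi_F(Q)$. So Lemma~\ref{lem:proj} implies that
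\begin{equation}\label{eqn:projnearjoin}
\pi_F(Q)\subset\Nc_\sigma(J(Q))\quad\text{for all }F\in\Fc(Q).
\end{equation}
By~\eqref{eqn:nbhd}, it follows that $W\subset\Nc_\sigma(\conv(Q))$. Since $Q\subset W$, it remains to show that $\conv(W)$ lies in a uniform neighborhood of $W$.

\subsection{Pivots and projections of $W$}

Let
\[
\kappa:=7\delta+\sigma\quad\text{and}\quad K:=D_0+12\sigma+\kappa+\delta+1.
\]

\begin{lemma}\label{lem:W1}
If $z_1,z_2\in W$, then $\Pi(z_1,z_2)\subset\Nc_\kappa(W)$.
\end{lemma}

\begin{proof}
A point of $J(Q)$ is joined to $Q$ by a geodesic segment in $J(Q)$. If $F\in\Fc(Q)$, then a point of $Y_F$ is joined to $\pi_F(Q)$ by a segment in $Y_F$. By~\eqref{eqn:projnearjoin}, we can continue from there to $J(Q)$ along a segment in $\Nc_\sigma(W)$. So every point of $W$ is joined to $Q$ by at most three segments in $\Nc_\sigma(W)$, and $z_1$ is joined to $z_2$ by at most seven. Now apply Lemma~\ref{lem:pivots}\eqref{item:thin} at most six times and Lemma~\ref{lem:pivots}\eqref{item:near} once.
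\end{proof}

\begin{lemma}\label{lem:W2}
If $F\in\Fc$ meets $\Nc_{\kappa+\delta}(W)$, then
\[
\pi_F(W)\subset\Nc_K(Y_F)\quad\text{and}\quad Y_F\subset\Nc_K(W).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eqn:projW}
\pi_F(W)\subset\Nc_{D_0+8\sigma}(Y_F).
\end{equation}
Fix $z\in W$ and $z'\in\pi_F(z)$. There are three cases.

Suppose $z\in[a,b]$ with $a,b\in Q$. We claim that $z'\in\Nc_{2\sigma}(Y_F)$. Fix $a'\in\pi_F(a)$ and $b'\in\pi_F(b)$. We may assume that both are at distance greater than $\sigma$ from $z'$. By Lemma~\ref{lem:proj}, each of the segments $[a,z]$ and $[z,b]$ then meets each of the convex sets $\Bc_\sigma(z')$ and $\Nc_\sigma(Y_F)$. Hence $z$ lies in both sets, which proves the claim.

Suppose $z\in Y_F$. Then $\dist(z,z')\leq D_0$ by Lemma~\ref{lem:periphhull}.

Finally, suppose $z\in Y_{F'}$ with $F'\in\Fc(Q)$ and $F'\neq F$. By Lemma~\ref{lem:periphhull}, there is $u\in F'$ with $\dist(z,u)\leq D_0$. By~\eqref{eqn:projnearjoin} and the definition of $\Nc_\sigma$, there is a point $v\in F'$ within distance $\sigma$ of $J(Q)$. In fact the proof of~\eqref{eqn:projnearjoin} gives $t\in J(Q)$ with $\dist(v,t)\leq\sigma$. Let $u',v',t'$ be projections of these points to $F$. By~\eqref{eqn:lip} and Lemma~\ref{lem:proj}\eqref{item:small},
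\[
\dist(z',u')\leq D_0+2\sigma,\qquad\dist(u',v')\leq\sigma,\qquad\dist(v',t')\leq3\sigma.
\]
The first case shows that $t'\in\Nc_{2\sigma}(Y_F)$. This proves~\eqref{eqn:projW}.

The second inclusion of the lemma is trivial if $F\in\Fc(Q)$. Otherwise $Y_F$ lies in a ball of radius $2\sigma$. Choose $z\in W$ with $\dist(z,F)\leq\kappa+\delta+1$. By~\eqref{eqn:projW}, $z$ is within $\kappa+\delta+1+D_0+8\sigma$ of $Y_F$, and hence within $K$ of every point of $Y_F$.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:main}}

Let
\[
\delta':=\max(3\delta,2\sigma),\qquad A:=2K+\sigma+1,\qquad h:=h(\delta',A,N),
\]
and let $D:=h+2K+2\sigma$. Write $f=\dist(\cdot,W)$. Fix a nonempty finite set $W_0\subset W$, let $C=\conv(W_0)$, and let $x$ maximize $f$ on $C$. It suffices to show that $M:=f(x)$ is at most $D$.

Suppose for a contradiction that $M>D$. The Gate Lemma and the maximality of $M$ imply the following.
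\begin{itemize}
\item[$(\star)$] If $y\in C$ and $f(y)>M-A$, then every $\delta'$-gate between $y$ and $W$ is at distance less than $h$ from $y$.
\end{itemize}

\medskip
\noindent\textbf{Claim 1:} There exists $F\in\Fc$ which meets $\Nc_{\kappa+\delta}(W)$ and has $\dist(x,F)<h$.

\medskip
\noindent\emph{Proof of Claim 1:} Fix $z_0\in W$ and list $\Pi(z_0,x)$ as $p_0,\dots,p_n$, as in Lemma~\ref{lem:pivots}\eqref{item:list}. Then $f(p_0)\leq\delta$ and $f(p_n)\geq M-\delta>\kappa+\delta$. Let $i<n$ be the last index with $f(p_i)\leq\kappa+\delta$, and set $w=p_{i+1}$.

We show that $w$ is a $3\delta$-gate between $x$ and $W$. Fix $y\in X$ and $z\in W$. By Lemma~\ref{lem:pivots}\eqref{item:thin}, $w$ is within $\delta$ of $\Pi(z_0,z)\cup\Pi(z,x)$. Since $f(w)>\kappa+\delta$, Lemma~\ref{lem:W1} shows that $w$ is not within $\delta$ of $\Pi(z_0,z)$. So $w$ is within $\delta$ of $\Pi(z,x)$. Hence it is within $2\delta$ of $\Pi(z,y)\cup\Pi(y,x)$, and within $3\delta$ of $[z,y]\cup[y,x]$.

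Now $(\star)$ implies that $\dist(x,w)<h$. Thus
\[
\dist(p_i,w)\geq f(w)-f(p_i)>M-h-\kappa-\delta>\delta.
\]
So $p_i$ and $w$ lie in a common peripheral set $F$, which has the required properties. \hfill$\blacktriangleleft$

\medskip
Fix such an $F$ and consider the convex function $\phi:=\dist(\cdot,Y_F)$. By Lemma~\ref{lem:W2}, $f\leq\phi+K$ on $X$. In particular,
\begin{equation}\label{eqn:phix}
\phi(x)\geq M-K>h+K+2\sigma.
\end{equation}

\medskip
\noindent\textbf{Claim 2:} Suppose $\dist(y,F)\leq h$ and $\phi(y)>h+K+2\sigma$. Then
\[
f(y)\geq\phi(y)-K-\sigma,
\]
and any $y'\in\pi_F(y)$ is a $2\sigma$-gate between $y$ and $W$.

\medskip
\noindent\emph{Proof of Claim 2:} We have $\phi(y')>K+2\sigma$. If $z\in W$ and $z'\in\pi_F(z)$, then $\phi(z')\leq K$ by Lemma~\ref{lem:W2}, and so $\dist(y',z')>2\sigma$. The second assertion now follows from Lemma~\ref{lem:periphgate}. By Lemma~\ref{lem:proj}, the segment $[y,z]$ meets $\Bc_\sigma(z')$, so
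\[
\dist(y,z)\geq\dist(y,z')-\sigma\geq\phi(y)-K-\sigma.
\]
Taking the infimum over $z\in W$ gives the first assertion. \hfill$\blacktriangleleft$

\medskip
Notice that the error $K+\sigma$ in Claim 2 does not depend on $h$. Consider the open set
\[
U:=\{y\in X:\dist(y,F)<h\ \text{ and }\ \phi(y)>h+K+2\sigma\}.
\]
It contains $x$ by Claim 1 and~\eqref{eqn:phix}, and it is disjoint from $W$ by Claim 2. So Lemma~\ref{lem:max} provides $y\in C\cap\partial U$ with $\phi(y)\geq\phi(x)$. By~\eqref{eqn:phix}, $\phi(y)>h+K+2\sigma$. Since $y\in\partial U$, this forces $\dist(y,F)=h$. Then Claim 2 shows that
\[
f(y)\geq M-2K-\sigma>M-A,
\]
and that there is a $\delta'$-gate between $y$ and $W$ at distance $h$ from $y$. This contradicts $(\star)$ and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:cores}}\label{s:cores}

Fix $H<\Gamma$ and let $Q=Ho$. Notice that a subgroup $H'<\Gamma$ is convex cocompact if and only if $\conv(H'o)$ lies in a bounded neighborhood of $H'o$. Indeed, if $H'$ acts cocompactly on a closed convex set $Y$, then some $\Nc_r(Y)$ is a convex set which contains $H'o$ and lies in a bounded neighborhood of it. The converse holds because $X$ is proper.

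The next lemma is standard, see~\cite[Proposition 9.4]{Hruska}. We include the short proof.

\begin{lemma}\label{lem:intersect}
Let $F=gPo\in\Fc$ and $H_F=H\cap gPg^{-1}$. For every $r\geq0$, the set $F\cap\Nc_r(Q)$ lies in a bounded neighborhood of $H_Fo$.
\end{lemma}

\begin{proof}
If $\gamma\in gP$ and $\gamma o\in\Nc_r(Q)$, then for some $\eta\in H$ the element $\eta^{-1}\gamma$ lies in the finite set $\{s\in\Gamma:\dist(o,so)\leq r\}$. If $\eta_1^{-1}\gamma_1=\eta_2^{-1}\gamma_2$ for two such pairs, then $\gamma_2\gamma_1^{-1}=\eta_2\eta_1^{-1}\in H_F$. So these elements $\gamma$ lie in finitely many right cosets of $H_F$.
\end{proof}

\subsection{Necessity}

Suppose $H$ is convex cocompact, so $\conv(Q)\subset\Nc_r(Q)$ for some $r$. By Lemma~\ref{lem:pivots}\eqref{item:near}, the pivots of any two points of $Q$ lie in $\Nc_{r+\delta}(Q)$. Hence $H$ is relatively quasiconvex.

Let $F=gPo$ and $t=\dist(o,F)$. Since $H_F$ preserves $F$, we have $H_Fo\subset\Nc_t(F)$. So by~\eqref{eqn:nbhd} and Lemma~\ref{lem:periphhull},
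\[
\conv(H_Fo)\subset\Nc_r(Q)\cap\Nc_{t+D_0}(F).
\]
By Lemma~\ref{lem:intersect}, the right hand side lies in a bounded neighborhood of $H_Fo$. Thus $H_F$ is convex cocompact.

\subsection{Sufficiency}

Suppose $H$ satisfies conditions~\eqref{item:qc} and~\eqref{item:parabolic} of Theorem~\ref{thm:cores}.

\begin{lemma}\label{lem:uniform}
For every $r\geq0$ there exists $r'$ such that
\[
\conv\big(F\cap\Nc_r(Q)\big)\subset\Nc_{r'}(Q)\quad\text{for all }F\in\Fc.
\]
\end{lemma}

\begin{proof}
We may assume that $F$ meets $\Nc_r(Q)$ and, after translating by $H$, that $F$ meets $\Bc_r(o)$. Only finitely many peripheral sets do so. For each of them, Lemma~\ref{lem:intersect} and~\eqref{eqn:nbhd} place $\conv(F\cap\Nc_r(Q))$ in a bounded neighborhood of $\conv(H_Fo)$. By condition~\eqref{item:parabolic}, this set lies in a bounded neighborhood of $H_Fo\subset Q$.
\end{proof}

\begin{lemma}\label{lem:quasiconvex}
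There exists $\lambda$ such that $J(Q)\subset\Nc_\lambda(Q)$.
\end{lemma}

\begin{proof}
By condition~\eqref{item:qc}, there is $r$ such that $\Pi(a,b)\subset\Nc_r(Q)$ for all $a,b\in Q$. Let $r'$ satisfy Lemma~\ref{lem:uniform}, and set $r''=\max(r+\delta,r')$. Fix $a,b\in Q$ and list their pivots $p_0,\dots,p_n$ as in Lemma~\ref{lem:pivots}\eqref{item:list}. Each segment $[p_i,p_{i+1}]$ either has length at most $\delta$ or lies in $\conv(F\cap\Nc_r(Q))$ for some $F\in\Fc$. In both cases it lies in $\Nc_{r''}(Q)$.

Choose $q_i\in[a,b]$ with $\dist(p_i,q_i)\leq\delta$. The segments $[a,q_0]$, $[q_i,q_{i+1}]$, and $[q_n,b]$ cover $[a,b]$. The first and last have length at most $2\delta$, and $[q_i,q_{i+1}]\subset\Nc_\delta([p_i,p_{i+1}])$ by convexity. So $\lambda=r''+2\delta$ works.
\end{proof}

By~\eqref{eqn:projnearjoin} and Lemma~\ref{lem:quasiconvex}, we have $\pi_F(Q)\subset F\cap\Nc_{\lambda+\sigma}(Q)$ for all $F\in\Fc(Q)$. So Lemmas~\ref{lem:uniform} and~\ref{lem:quasiconvex} show that the set~\eqref{eqn:formula} lies in a bounded neighborhood of $Q$. By Theorem~\ref{thm:main}, the same is true of $\conv(Q)$. Hence $H$ is convex cocompact. \qed

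\section{Isolated flats}\label{s:flats}

Suppose $\Gamma$ acts geometrically on $X$. By~\cite[Theorem 1.2.1]{HK}, $X$ has isolated flats if and only if $\Gamma$ is hyperbolic relative to a finite collection $\Pc$ of virtually abelian subgroups of rank at least two. Assume that this is the case.

Every element of $\Gamma$ is semisimple. So by the flat torus theorem~\cite[Corollary II.7.2]{BH}, a finitely generated virtually abelian subgroup of rank $j$ preserves a $j$-dimensional flat and acts cocompactly on it. In particular, there exists $e>0$ such that every $F\in\Fc$ is within Hausdorff distance $e$ of a flat $E_F$ of dimension at most $m$.

\subsection{Proof of Theorem~\ref{thm:flats}(1)}

Fix a nonempty $Q\subset X$ and $F\in\Fc(Q)$. We first show that
\begin{equation}\label{eqn:firstjoin}
J(\pi_F(Q))\subset\Nc_{2\sigma}(J(Q)).
\end{equation}
Let $a,b\in Q$, $a'\in\pi_F(a)$, and $b'\in\pi_F(b)$. If $\dist(a',b')>\sigma$, then by Lemma~\ref{lem:proj} the convex set $\Nc_\sigma([a,b])$ contains $a'$ and $b'$, and hence $[a',b']$. If $\dist(a',b')\leq\sigma$, then $[a',b']\subset\Nc_{2\sigma}(J(Q))$ by~\eqref{eqn:projnearjoin}. This proves~\eqref{eqn:firstjoin}.

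Choose $Z\subset E_F$ within Hausdorff distance $e$ of $\pi_F(Q)$. In a Euclidean space, $J^k(Z)$ is the set of convex combinations of at most $2^k$ points of $Z$. Since $2^k\geq m+1$, Carath\'eodory's theorem shows that $\conv(Z)$ is the closure of $J^k(Z)$. Since $k\geq1$, repeated use of~\eqref{eqn:nbhd} together with~\eqref{eqn:firstjoin} gives
\[
\conv(\pi_F(Q))\subset\Nc_e\big(J^k(Z)\big)\subset\Nc_{2e}\big(J^k(\pi_F(Q))\big)\subset\Nc_{2e+2\sigma}\big(J^k(Q)\big).
\]
The required inclusion now follows from Theorem~\ref{thm:main}.

For optimality, suppose $m\geq2$ and let $Q$ be the vertex set of a regular $m$-simplex in an $m$-dimensional flat. Since $2^{k-1}\leq m$, the set $J^{k-1}(Q)$ lies in the boundary of the simplex. The distance from the barycenter to the boundary tends to infinity with the side length. \qed

\subsection{Proof of Theorem~\ref{thm:flats}(2)}

A convex cocompact subgroup is undistorted by the \v Svarc--Milnor lemma. Conversely, suppose $H$ is finitely generated and undistorted. Then $H$ is relatively quasiconvex by~\cite[Theorem 1.5]{Hruska}. Each subgroup $H\cap gPg^{-1}$ is finitely generated and virtually abelian, so it is convex cocompact by the flat torus theorem. By Theorem~\ref{thm:cores}, $H$ acts cocompactly on a nonempty closed convex set $Y\subset X$.

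The space $Y$ is proper and $\CAT(0)$, and $H$ acts geometrically on it. So $H$ is a $\CAT(0)$ group. Finally, if two groups act geometrically on complete $\CAT(0)$ spaces, and a common subgroup acts geometrically on a complete $\CAT(0)$ space which embeds isometrically and equivariantly in both, then the amalgam is a $\CAT(0)$ group~\cite[Theorem II.11.18]{BH}. Applying this to two copies of the inclusion $Y\subset X$ shows that $\Gamma*_H\Gamma$ is a $\CAT(0)$ group. \qed

\begin{thebibliography}{RST23}

\bibitem[Anc94]{Ancona}
A.~Ancona, \emph{Convexity at infinity and Brownian motion on manifolds with unbounded negative curvature}, Rev. Mat. Iberoamericana \textbf{10} (1994), 189--220.

\bibitem[And83]{Anderson}
M.~T. Anderson, \emph{The Dirichlet problem at infinity for manifolds of negative curvature}, J. Differential Geom. \textbf{18} (1983), 701--721.

\bibitem[Bor98]{Borbely}
A.~Borb\'ely, \emph{The nonsolvability of the Dirichlet problem on negatively curved manifolds}, Differential Geom. Appl. \textbf{8} (1998), 217--237.

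\bibitem[Bow94]{Bowditch}
B.~H. Bowditch, \emph{Some results on the geometry of convex hulls in manifolds of pinched negative curvature}, Comment. Math. Helv. \textbf{69} (1994), 49--81.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[DS05]{DS}
C.~Dru\c tu and M.~Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, with an appendix by D.~Osin and M.~Sapir, Topology \textbf{44} (2005), 959--1058.

\bibitem[Hag08]{Haglund}
F.~Haglund, \emph{Finite index subgroups of graph products}, Geom. Dedicata \textbf{135} (2008), 167--209.

\bibitem[Hru10]{Hruska}
G.~C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. \textbf{10} (2010), 1807--1856.

\bibitem[HK05]{HK}
G.~C. Hruska and B.~Kleiner, \emph{Hadamard spaces with isolated flats}, Geom. Topol. \textbf{9} (2005), 1501--1538.

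\bibitem[HW14]{HW}
G.~C. Hruska and D.~T. Wise, \emph{Finiteness properties of cubulated groups}, Compos. Math. \textbf{150} (2014), 453--506.

\bibitem[Jos95]{Jost}
J.~Jost, \emph{Convex functionals and generalized harmonic maps into spaces of non positive curvature}, Comment. Math. Helv. \textbf{70} (1995), 659--673.

\bibitem[KS93]{KS}
N.~J. Korevaar and R.~M. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. \textbf{1} (1993), 561--659.

\bibitem[Lee95]{Leeb}
B.~Leeb, \emph{3-manifolds with(out) metrics of nonpositive curvature}, Invent. Math. \textbf{122} (1995), 277--289.

\bibitem[Lyt26]{Lytchak}
A.~Lytchak, \emph{Non-compact convex hulls in CAT(0) spaces revisited}, arXiv:2609.12189.

\bibitem[Osi06]{Osin}
D.~V. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. \textbf{179} (2006), no.~843.

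\bibitem[Ric68]{Richberg}
R.~Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. \textbf{175} (1968), 257--286.

\bibitem[RST23]{RST}
J.~Russell, D.~Spriano, and H.~C. Tran, \emph{Convexity in hierarchically hyperbolic spaces}, Algebr. Geom. Topol. \textbf{23} (2023), 1167--1248.

\bibitem[SW15]{SW}
M.~Sageev and D.~T. Wise, \emph{Cores for quasiconvex actions}, Proc. Amer. Math. Soc. \textbf{143} (2015), 2731--2741.

\bibitem[Sis13]{Sisto}
A.~Sisto, \emph{Projections and relative hyperbolicity}, Enseign. Math. (2) \textbf{59} (2013), 165--181.

\end{thebibliography}

\end{document}
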